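\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\tilde\varepsilon}
\newcommand{\tz}{\tilde z}
\newcommand{\cs}{\mathfrak c_s}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\title{Instability of the sonic travelling waves\\
of the Nonlinear Schr\"odinger Equation in dimension one}
\author{Claude}
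\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for a smooth nonlinearity, every nonconstant finite energy
travelling wave of the one dimensional Nonlinear Schr\"odinger Equation which
moves at the speed of sound is orbitally unstable. This settles the case left
open in the stability analysis of D. Chiron. No assumption is made on the slope
$dP/dc$ of the momentum. Instability holds when the slope is negative, where
stability was expected, and also when it vanishes.
\end{abstract}

\section{Introduction}

We are concerned with the equation
\begin{equation}\tag{NLS}
i\p_t\Psi+\p_x^2\Psi+\Psi f(|\Psi|^2)=0,\qquad |\Psi|\to r_0>0\quad\text{as }|x|\to\infty,
\end{equation}
where $f$ is real-valued, of class $\mathcal C^\infty$, and $f(r_0^2)=0>f'(r_0^2)$.
The speed of sound is $\cs=\sqrt{-2r_0^2f'(r_0^2)}$. With
$F(\rho)=\int_\rho^{r_0^2}f$, the energy and, for a nonvanishing
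$\psi=\sqrt\rho\,{\rm e}^{i\phi}$, the momentum are
\[
E(\psi)=\int_\R|\p_x\psi|^2+F(|\psi|^2),\qquad P(\psi)=\int_\R(\rho-r_0^2)\p_x\phi .
\]
As in \cite{C2}, the energy space
$\mathcal Z=\{\psi\in L^\infty:\ \p_x\psi,\ |\psi|-r_0\in L^2\}$ carries the distance
\[
d_{\mathcal Z}(\psi,\tilde\psi)=\|\p_x\psi-\p_x\tilde\psi\|_{L^2}
+\||\psi|-|\tilde\psi|\|_{L^2}+|\psi(0)-\tilde\psi(0)| .
\]
For nonvanishing maps one also has the hydrodynamical distance $d_{\rm hy}$,
which compares $|\psi|$ in $H^1$, $\p_x\phi$ in $L^2$, and the phases at $0$.
Each $\Psi^{\rm in}\in\mathcal Z$ gives a unique maximal solution in
$\Psi^{\rm in}+\mathcal C([0,T_*),H^1)$. Higher regularity persists, and
$T_*=\infty$ if $\|\Psi\|_{L^\infty}+\|\p_x\Psi\|_{L^2}$ stays bounded (see \cite{Ga}).

\subsection{The travelling waves and the slope criterion}

A travelling wave is a solution $U_c(x-ct)$ with $U_c\in\mathcal Z$ nonconstant.
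It is orbitally stable if the solutions starting close to $U_c$ are global and
remain close to it up to translations and phase factors. We may suppose
$c\geq0$, and then $c\leq\cs$ by \cite{C1}.

For $0<c<\cs$, Z. Lin \cite{Lin} used the theory of \cite{GSS} to show that
$U_c$ is stable if $dP(U_c)/dc<0$ and unstable if $dP(U_c)/dc>0$. D. Chiron
\cite{C2} proved that a kink ($c=0$) with negative slope is stable and that a
generic cusp is unstable. Later works deal with asymptotic stability
\cite{BGS,Be} and with quasilinear equations \cite{LQ}. All these results concern
subsonic speeds.

For many nonlinearities there are also \emph{sonic} waves, of speed $c=\cs$.
They do not vanish, and $|U_{\cs}|^2-r_0^2$ decays like $|x|^{-2/(m+1)}$ for some
$m\in\{0,1,2\}$. The Hessian of $E-\cs P$ has no spectral gap at such a wave.
Their stability is the question left open in \cite[Section 7]{C2}, where the
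slope criterion is expected to remain valid.

\subsection{Instability in the case $c=\cs$}

It turns out that the slope does not matter.

\begin{theorem}\label{main}
Let $U\in\mathcal Z$ be any nonconstant travelling wave of speed $\cs$. There exist
$\omega_0>0$ and smooth nonvanishing data $\Psi_s^{\rm in}\in\mathcal Z$,
$0<s\leq\omega_0$, tending to $U$ for $d_{\mathcal Z}$ and $d_{\rm hy}$ as $s\to0$,
such that each of the corresponding solutions satisfies, at some time $t>0$,
\[
\inf_{y\in\R}\big\||\Psi_s(t)|-|U|(\cdot-y)\big\|_{L^2}>\omega_0 .
\]
In particular, $U$ is orbitally unstable for both distances.
\end{theorem}

\noindent{\bf Example.} Let $f(\rho)=\frac12(1-\rho)+3(1-\rho)^2$, so that
$r_0=\cs=1$. For $0<c\leq1$ there is a travelling wave whose minimal density is
the smaller root $\rho_c$ of $5\rho-4\rho^2=c^2$. The formula for the momentum in
\cite{C1} gives
\[
P(U_c)=c\int_{\rho_c}^1\frac{1-\rho}{\rho}\,\frac{d\rho}{\sqrt{5\rho-4\rho^2-c^2}}
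=\pi\Big(1-\frac c2\Big)+O\big((1-c)^{3/2}\big),
\]
as one sees by extending the integral up to the second root. The slope at $\cs$ is
$-\pi/2$, and the sonic wave is nevertheless unstable.

\subsection{The three regimes}

When $m=0$ we shall define a real number $\sigma$ which plays the role of the
slope at $\cs$. The proof then splits into three cases.

\smallskip
\noindent{\bf Case A: $m\geq1$, or $m=0$ and $\sigma>0$.} The Hessian has a
negative direction at fixed momentum, and we adapt the functional of
\cite{GSS,Lin}. This is the counterpart of the results of N. Fukaya and
M. Hayashi \cite{FH1,FH2} on algebraically decaying stationary states with zero
condition at infinity, which are the closest earlier works known to us (see also
\cite{LN}). They require the slope to have the unstable sign.

\smallskip
\noindent{\bf Case B: $m=0$ and $\sigma<0$.} A wave which has lost a little
momentum becomes slightly supersonic. It then leaves behind a shelf, which takes
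more momentum from it, and so it keeps accelerating. We combine a weighted
identity of Kato type \cite{Ka} with a comparison to a rarefaction wave, in the
spirit of the relative entropy method \cite{D}. Shelves emitted by subsonic dark
solitons are described formally in \cite{PKA}.

\smallskip
\noindent{\bf Case C: $m=0$ and $\sigma=0$.} If the wave were stable, a rescaling
would produce a global solution of the Korteweg-de Vries equation with a moving
double pole, a bounded regular part and nonpositive momentum. We prove that this
regular part has to vanish. The scheme of compactness and rigidity is that of
Y. Martel and F. Merle \cite{MM}. The rigidity rests on the Miura transform
\cite{Mi}, whose use in soliton stability goes back to \cite{MV}, and on a version
of the conserved perturbation determinant (see \cite{KVZ}). Potentials with such
poles are studied in \cite{GN}. For the integrable modified KdV equation, the
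effect of perturbations on the scattering data of an algebraic soliton is
analyzed in \cite{PG}.

\smallskip
Throughout, $K$ denotes a positive constant, $\|\cdot\|$ the $L^2$ norm, and
$\jx=\sqrt{1+x^2}$. We fix a smooth nonincreasing function $\zeta$, equal to $1$
on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set $\zeta_R(x)=\zeta(|x|/R)$.

\section{The Lagrangian formulation of (NLS)}

\subsection{The system and its linearization}

By scaling we take $r_0=\cs=1$. Let $\Psi=\sqrt\rho\,{\rm e}^{i\phi}$ be a smooth
nonvanishing solution, $u=\p_x\phi$ and $\vartheta=1-1/\rho$. In the mass
coordinate, defined by $d{\sf y}=\rho\,dx-2\rho u\,dt$, the equation takes the
classical form (see for instance \cite{BMR})
\[
\p_t\vartheta+2\p_{\sf y}u=0,\qquad \p_tu+\p_{\sf y}\frac{\delta E}{\delta\vartheta}=0,
\qquad E=\int\Big(u^2+\frac{\rho^4}4(\p_{\sf y}\vartheta)^2+\frac{F(\rho)}\rho\Big)d{\sf y}.
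\]
From now on $(t,x)$ stands for $(4t,2({\sf y}-t))$. For a constant $\gamma\ne0$ we
write $\vartheta=\gamma\theta$ and $u-\vartheta/2=\gamma z$. Then
\begin{equation}\label{sys}
\p_t(\theta+z)+\p_x\cM(\theta)=0,\qquad \p_t\theta+\p_xz=0,
\end{equation}
where $\cM$ is the variational derivative of $\int\frac12a(\theta)\theta_x^2+G(\theta)$,
with $a=\rho^4$ and $\gamma^2G=F(\rho)/(2\rho)-\vartheta^2/8$. Note that $a(0)=1$
and $G=O(\theta^3)$. The system conserves
\[
\mathcal F=\int\tfrac12a(\theta)\theta_x^2+G(\theta)+\tfrac12z^2,\qquad
\mathcal P=\int\tfrac12\theta^2+\theta z .
\]

The sonic wave satisfies $u=\vartheta/2$ and becomes a stationary solution
$(Q,0)$, with $a(Q)Q'^2=2G(Q)$. After a translation and a choice of the sign of
$\gamma$, the function $Q$ is even and positive, $Q'<0$ on $(0,\infty)$, and
$Q''(0)<0$. Since $Q\in L^2$, we cannot have $G=O(\theta^6)$. We may thus choose
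$|\gamma|$ so that $G\sim\theta^{m+3}$ at $0$, with $m\in\{0,1,2\}$. Then
$|x|^{2/(m+1)}Q$ has a positive limit at infinity, and each derivative gains a
factor $|x|^{-1}$. We have
\[
H=\cM'(Q)=-\p_xa(Q)\p_x+V,\qquad V=G''(Q)-a'(Q)Q''-\tfrac12a''(Q)Q'^2,
\]
and $x^2V$ has a positive limit. Moreover $\cM(Q+\e)=H\e+\cN$, where, for $\e$
small in $L^\infty$,
\begin{equation}\label{N}
\cN=\tfrac12G'''(0)\e^2+O(\e_x^2+|\e|^3+Q\e^2)+\p_x\,O(|\e\e_x|+|Q'|\e^2).
\end{equation}

For $e=(\e,z)$ we set
\[
\cL e=(H\e,z),\qquad b(e)=\int Q(\e+z),\qquad \|e\|_*^2=\int\e_x^2+\frac{\e^2}{\jx^2}+z^2 .
\]
Let $\mathcal H$ be the Hilbert space defined by $\|\cdot\|_*$, and $X=H^1\times L^2$.
On $\mathcal H$, the form $\langle\cL e,e\rangle$ is a compact perturbation of a
coercive one. Its kernel is $\R(Q',0)$, since the other solutions of $H\e=0$ grow
faster than $|x|$. If $\e(0)=0$, then
$\langle H\e,\e\rangle=\int a(Q)Q'^2((\e/Q')')^2\geq0$. On the other hand, the even
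function $|Q'|$ is isotropic without being in the kernel. Hence $\cL$ has Morse
index one and has an even negative direction.

Suppose $m=0$. Then
\[
Q=2x^{-2}+O(|x|^{-3}),\qquad Q'=-4x^{-3}+O(x^{-4}),\qquad V=6Q+O(x^{-4}).
\]
The form $b$ is continuous on $\mathcal H$, and the Fredholm alternative gives a
unique even $\bZ=(Z,Q)\in\mathcal H$ with $HZ=Q$, that is
$\langle\cL\bZ,\cdot\rangle=b$. We define
\[
\sigma=b(\bZ)=\langle\cL\bZ,\bZ\rangle .
\]
Formally, $\bZ$ is the derivative of the wave with respect to its speed, and
$\sigma$ is that of $\mathcal P$. We shall not need this interpretation. Since
$H(Z-\frac16)=O(x^{-4})$, variation of constants from the solution $Q'$ yields
\[
\p_x^i\big(Z-\tfrac16\big)=O(\jx^{-2-i}),\qquad i\geq0 .
\]

We fix an even $\Upsilon\in\mathcal C_c^\infty$ with $\int Q\Upsilon''=1$.

\begin{lemma}\label{spec}
In Case A there is an odd $\Phi\in(\mathcal C_c^\infty)^2$ such that $Y=\Phi'$
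satisfies $b(Y)=0$ and $\langle\cL Y,Y\rangle<0$. In all cases, if
$e\in\mathcal H$ and $\int\e\Upsilon'=0$, then
\[
\langle\cL e,e\rangle\geq\frac{\|e\|_*^2}K-K\times
\begin{cases}
\langle\cL Y,e\rangle^2&\text{in Case A},\\
b(e)^2&\text{in Case B},\\
b(e)^2+(\int z\Upsilon'')^2&\text{in Case C}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Derivatives of odd test functions form a dense subspace of the even part of
$\mathcal H$. If $m\geq1$, dilating a function supported away from $0$ shows that
$b$ is unbounded on this subspace. Its kernel is then still dense, and so contains
a negative direction. If $m=0$ and $\sigma>0$, take an even negative direction
$Y_0$. Then $Y_0-b(Y_0)\bZ/\sigma$ is a negative direction in $\ker b$, and we
approximate it within $\ker b$.

As the index is one, $\cL$ is nonnegative on the $\cL$-orthogonal of $Y$ in Case A,
and on that of $\bZ$ in Cases B and C. There it vanishes only on the span of
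$(Q',0)$ and, in Case C, of $\bZ$. The conditions involving $\Upsilon$ remove these
vectors. Positivity then implies coercivity, by compactness.
\end{proof}

\subsection{Initial data and a priori estimates}

We take as initial data $(Q,0)-sY$ in Case A, and $((1-s)Q,0)$ in Cases B and C.
Undoing the change of variables, and giving $\Psi_s^{\rm in}(0)$ the phase of
$U(0)$, we obtain smooth maps $\Psi_s^{\rm in}$. They tend to $U$ for $d_{\rm hy}$
and $d_{\mathcal Z}$ by dominated convergence. To prove Theorem \ref{main} we must
rule out, for small $\omega$, the following situation:
\begin{equation}\tag{H$_\omega$}
0<s\leq\omega\quad\text{and}\quad
\inf_y\big\||\Psi_s(t)|-|U|(\cdot-y)\big\|\leq\omega\quad\text{on }[0,T_*).
\end{equation}

Assume (H$_\omega$). As long as $(\theta,z)$ stays in a small fixed
$X$-neighbourhood of the translates of $(Q,0)$, the implicit function theorem gives
a moving frame, of speed $v(t)$, in which $\theta=Q+\e$ and $\int\e\Upsilon'=0$.
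In this frame,
\begin{equation}\label{mod}
\begin{aligned}
\p_t(\e+z)+\p_xj_1&=0,& j_1&=\cM(\theta)-v(\theta+z)=H\e-vQ+\cN-v(\e+z),\\
\p_t\e+\p_xj_2&=0,& j_2&=z-v\theta .
\end{aligned}
\end{equation}
Differentiating the orthogonality condition gives $v=\int(z-v\e)\Upsilon''$, so
$|v|\leq K\|z\|$.

Let $y$ be a nearly optimal translation in (H$_\omega$). At distance $r$ from $y$,
the mass coordinates of $\Psi_s(t)$ and of $U(\cdot-y)$, counted from $y$, are
comparable to $r$ and differ by at most $K\omega\sqrt r$. Since
$|Q'|\leq K\jx^{-5/3}$, it follows that $\|\e\|\leq K\omega$. The conservation of
\begin{equation}\label{en}
\mathcal F(\theta,z)-\mathcal F(Q,0)=\tfrac12\langle\cL e,e\rangle
+O(\|\e\|_\infty\|\e\|_{H^1}^2)
\end{equation}
then gives $\|e\|_X\leq K\omega$. By continuity, the solution is global and this
bound holds for all $t\geq0$. It holds for $t\leq0$ as well, because the data are
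even and \eqref{sys} is invariant under $(t,x)\mapsto(-t,-x)$.

In Cases B and C we put
\[
\delta=\mathcal P(Q,0)-\mathcal P((1-s)Q,0)\sim s\|Q\|^2,\qquad
N(t)=\delta+\tfrac12\|\e(t)\|^2\leq K\omega .
\]
The quantity \eqref{en} is $O(\delta^2)$, and the conservation of $\mathcal P$ reads
\begin{equation}\label{mom}
b(e)=-N-\int\e z .
\end{equation}

\begin{lemma}\label{apriori}
In Case B, $\|e\|_*+|v|\leq KN^{5/6}$ and $\|\e\|_\infty\leq KN^{2/3}$. In Case C,
$\|e-v\bZ\|_*\leq KN^{5/6}$ and $|v|+\|\e\|_\infty\leq KN^{2/3}$.
\end{lemma}

\begin{proof}
In Case B let $d=\|e\|_*$. We have $\|\e\|_\infty^2\leq KN^{1/2}d$. Lemma \ref{spec},
\eqref{en} and \eqref{mom} give $d^2\leq KN(N+\|\e\|_\infty)$ once the small
multiples of $d^2$ are absorbed. The claim follows.

In Case C let $d=\|e-v\bZ\|_*$. The function $\hat\e=\e-v(Z-\frac16)$ satisfies
\begin{equation}\label{hat}
\|\hat\e_x\|\leq d,\qquad\|\hat\e-\e\|\leq K|v|,\qquad|\hat\e(0)-v/6|\leq Kd .
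\end{equation}
Hence $v^2+\|\e\|_\infty^2\leq K(d^2+dN^{1/2})$ and $|b(e)|\leq K(N+d^2)$. We apply
Lemma \ref{spec} to $e-v\bZ$. For this vector the quadratic form equals
$\langle\cL e,e\rangle-2vb(e)$, and the two linear forms equal $b(e)$ and
$v\int\e\Upsilon''$. Thus
\[
d^2\leq K(N+d^2)(N+d^2+|v|+\|\e\|_\infty).
\]
After absorption, $d^2\leq KN(N+d+d^{1/2}N^{1/4})$, and the claim follows.
\end{proof}

\section{Positive or infinite slope: proof of Theorem \ref{main} in Case A}

Let $\alpha=\langle\cL Y,e\rangle$ and $A=\int\Phi_1(\e+z)+\Phi_2\e$. We have
$A(0)=0$ by parity, and $0<\|e(0)\|_X\leq K\alpha(0)$. From \eqref{mod} and $b(Y)=0$,
\[
\dot A=\alpha+O(\|e\|_X^2),\qquad|A|+|\dot\alpha|\leq K\|e\|_* .
\]
The quantity \eqref{en} is negative, so Lemma \ref{spec} gives
$\|e\|_*^2\leq K(\alpha^2+\|e\|_X^3)$. To control the $L^2$ norm we use
\[
\frac d{dt}\int\tfrac12\e^2+\e z=-\frac d{dt}b(e)=-\int Q'\big(\cN-v(\e+z)\big).
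\]
Since $Q'$ and $Q''$ tend to $0$ at infinity, for every $\mu>0$ the right-hand side
is bounded in absolute value by $K_\mu\|e\|_*^2+\mu\|e\|_X^2$.

Suppose that $\|e\|_X\leq\Lambda\alpha$ on $[0,T]$, and that $\omega$ is small in
terms of $\Lambda$. Then, with constants independent of $\Lambda$,
\[
\|e\|_*\leq K\alpha,\qquad\dot A\geq\alpha/2,\qquad|A|+|\dot\alpha|\leq K\alpha .
\]
For $t\leq T$ we deduce in turn $\int_0^t\alpha\leq K\alpha(t)$, then
$\sup_{[0,t]}\alpha\leq K\alpha(t)$, then $\int_0^t\alpha^2\leq K\alpha(t)^2$.
Consequently
\[
\|e(t)\|_X^2\leq K(1+K_\mu+\mu\Lambda^2)\alpha(t)^2\leq\tfrac14\Lambda^2\alpha(t)^2,
\]
provided we choose first $\mu$ small and then $\Lambda$ large. By continuity these
bounds hold for all $t\geq0$. Hence $\dot A\geq\alpha(0)/K>0$ for all $t\geq0$,
which is impossible since $A$ is bounded. \qed

\section{Negative slope: proof of Theorem \ref{main} in Case B}

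In this section, $o(1)$ denotes a quantity which tends to $0$ with $\omega$,
uniformly in $t$ and $s$. Let
\[
N^*(t)=\max_{[0,t]}N,\qquad\ell=(N^*)^{-1/4}.
\]
These functions are locally Lipschitz. We work on an interval $[0,T]$ on which
$N\geq N^*/2$.

\medskip
\noindent{\bf Step 1: a slowly varying speed.} Let $\chi_+$ vanish on $\R_-$ and be
proportional to $\int_0^{x/\ell}r^5(1+r^8)^{-1}dr$ on $\R_+$, with
$\chi_+(+\infty)=1$. Set $\chi_-(x)=\chi_+(-x)$ and $\chi=\chi_++\chi_-$. Let now
$\Phi=\zeta_\ell\int_0^x\bZ$ and $Y=\Phi'$, so that $b(Y)=\sigma+O(1/\ell)$. We define
\begin{gather*}
J_\pm=\int\chi_\pm\big(\tfrac12\e^2+\e z\big),\qquad
y=-\frac1{b(Y)}\int\Phi_1(\e+z)+\Phi_2\e,\qquad\beta=\int\chi_+Q'^2,\\
B=\int\chi Q'(\e+z),\qquad C=\int\big(\chi Z-\tfrac16\big)(\e+z)+\chi Q\e,
\end{gather*}
and then $\nu(t)$ by
\begin{equation}\label{nu}
(|\sigma|+C)\,\nu=\delta+J_++J_--yB+\beta y^2 .
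\end{equation}
We have $\beta\leq K\ell^{-5}$, and Lemma \ref{apriori} gives
\[
|y|\leq K\ell^{5/2}N^{5/6},\quad|B|\leq K\ell^{-3/2}N^{5/6},\quad
|C|\leq KN^{3/8},\quad\int(1-\chi)\e^2\leq KN^{7/6}.
\]
Therefore $|\sigma|\nu=(1+o(1))N$ and $y=o(1)$. We put $\tilde e=(\te,\tz)=e-\nu\bZ$,
so that $\|\tilde e\|_*\leq K\nu^{5/6}$ and $\|\te\|_\infty\leq K\nu^{2/3}$. Notice
that $\te\to-\nu/6$ at infinity. Finally, let
\[
B_\pm=\pm\int\chi_\pm Q'(\te+\tz)+\frac{\nu^2}{72},\qquad
\Omega_\pm=yB_\pm\mp\tfrac12\beta y^2=O(\nu^{17/12}).
\]
By parity, $\Omega_+-\Omega_-=yB-\beta y^2$.

The same estimates show that $\ell\p_\ell$, applied at fixed $e$ and $\nu$ to
$J_\pm$, $\nu C$ or $\Omega_\pm$, gives $O(\nu^{7/6})$, and that
$\ell\p_\ell y=o(1)$. Since $|\dot\ell|/\ell=\dot N^*/(4N^*)$, the variation of
$\ell$ contributes $o(\dot N^*)$ to the time derivatives of $J_\pm$, $\nu C$ and
$\Omega_\pm$. We shall therefore differentiate with $\ell$ frozen, and restore
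these terms in \eqref{nudot} and \eqref{Jdot}.

\medskip
\noindent{\bf Step 2: the weighted norms.} Set
\[
\lambda=\min(\jx,\ell),\qquad\mu=\frac{\lambda^6}{\ell^6\jx^3},\qquad
\fe=\te^2+\lambda^2(\te_x^2+\tz^2),\qquad\cE=\nu^3+\int\mu\fe .
\]
For $|x|\geq1$, the functions $\chi|x|^{-3}$ and $|\chi'|$ are comparable to $\mu$ and
$\lambda^2\mu$ respectively. We have $\int\mu\leq K\ell^{-2}$ and
$\cE\leq K\ell^{-1}\nu^{5/3}$. Moreover,
\begin{equation}\label{inner}
\int\lambda^{-1}\mu\fe\leq K\nu^{1/30}\cE .
\end{equation}
Indeed, this is clear on $|x|\geq\nu^{-1/30}$, and the rest of the integral is at most
$K\ell^{-6}\nu^{-4/30}\|\tilde e\|_*^2\leq K\nu^{3+1/30}$. Define
\[
\cD_\pm=\pm\int\chi_\pm'\Big(\frac32\te_x^2+\frac{6\te^2}{x^2}+\frac12\tz^2\Big)
+\chi_\pm''\te\te_x+\frac{12\chi_\pm\te^2}{x^3}.
\]
Since $|x\chi''|\leq5|\chi'|$ and $5^2<4\cdot\frac32\cdot6$, we have $\cD_\pm\geq0$.
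Using \eqref{inner} on $|x|\leq1$, we see that $\cE$ is comparable to
$\nu^3+\cD_++\cD_-$. By the Cauchy--Schwarz inequality, and because $y$ is
unchanged when $e$ is replaced by $\tilde e$,
\begin{equation}\label{yB}
|B_\pm|\leq K\ell^{-1}\cE^{1/2},\qquad|y|\leq K\ell^3(\cE\log\ell)^{1/2}.
\end{equation}

\medskip
\noindent{\bf Step 3: the momentum flux.} By \eqref{mod},
\begin{equation}\label{Jpm}
\dot J_\pm=\mathcal I_\pm+\nu\int(\chi_\pm Z)'j_1+(\chi_\pm Q)'j_2,\qquad
\mathcal I_\pm=\int(\chi_\pm\te)_xj_1+(\chi_\pm\tz)_xj_2 .
\end{equation}
We claim that
\begin{equation}\label{flux}
\pm\mathcal I_\pm=\cD_\pm+\frac{\nu^3}{108}+(v-\nu)B_\pm+o(\cE).
\end{equation}
Let $\Theta=Q+\nu Z$. Denote by $\fh(x,\te,p)$, with $p=\te_x$, the density
$\frac12a(\theta)\theta_x^2+G(\theta)$ minus its Taylor polynomial of degree one at
$(\Theta,\Theta')$. Then
\[
j_1=j_1^0+\fh_{\te}-\p_x(\fh_p)-v(\te+\tz),\qquad j_2=j_2^0+\tz-v\te,
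\]
where $j_1^0=\cM(\Theta)-v(\Theta+\nu Q)$ and $j_2^0=\nu Q-v\Theta$ both satisfy
\begin{equation}\label{source}
\p_xj_i^0=-(v-\nu)Q'+O(\nu^{11/6}\jx^{-3}).
\end{equation}
Integrating by parts, and writing $\fh_x$ for the explicit derivative in $x$, we get
\begin{align*}
\mathcal I_\pm={}&\int\chi_\pm'\big(\te\fh_{\te}+2p\fh_p-\fh+\tfrac12\tz^2
-v(\tfrac12\te^2+\te\tz)\big)+\chi_\pm''\te\fh_p-\chi_\pm\fh_x\\
&-\int\chi_\pm(\te\,\p_xj_1^0+\tz\,\p_xj_2^0)
\pm\Big(\frac{v\nu^2}{72}-G\big(\tfrac\nu6\big)\Big).
\end{align*}
The last parenthesis collects the boundary terms at $\pm\infty$. It equals
$\nu^3/108+(v-\nu)\nu^2/72+O(\nu^4)$.

In the first integral we replace $\fh$ by $\frac12p^2+6\te^2/x^2$ and drop the term
in $v$, which gives $\pm\cD_\pm$. For $|x|\geq1$ we have
$\Theta=2x^{-2}+O(|x|^{-3}+\nu)$, $\Theta'=-4x^{-3}(1+O(|x|^{-1}+\nu))$ and
$\Theta''=O(x^{-4})$. Also $\lambda^2(|\te|+|v|+\nu)\leq K\nu^{1/6}$. The error in the
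integrand is therefore at most $K(\lambda^{-1}+\nu^{1/6})\mu\fe$, a bound which is
immediate for $|x|\leq1$. By \eqref{inner}, its integral is $o(\cE)$. The remainder
in \eqref{source} contributes $O(\nu^{11/6}\cE^{1/2})=o(\cE)$. This proves \eqref{flux}.

\medskip
\noindent{\bf Step 4: removing the oscillations of $v$.} We first show that
\begin{equation}\label{ydot}
\dot y=v-\nu+{\sf r},\qquad|{\sf r}|\leq K\ell^{1/2}\cE^{1/2}.
\end{equation}
By \eqref{mod},
\[
-b(Y)\,{\sf r}=\langle\cL Y,\tilde e\rangle+\int Y_1\cN-v\int\big(Y_1(\e+z)+Y_2\e\big).
\]
Splitting the integral at $|x|=1/\nu$, and using $\|\e\|+\|z\|\leq K\nu^{1/2}$ beyond
that point, we find
\[
\mathcal T:=\int_{|x|\geq\ell}\frac{|\te|+|\tz|}{x^2}\leq K(\cE\log\ell)^{1/2}.
\]
Moreover $\int_{|x|\leq\ell}\te^2\leq K\|\tilde e\|_*\ell^3\cE^{1/2}\leq K\cE^{1/2}$.
As $1-\chi\leq K\ell^2/x^2$, it follows that
\[
\int(1-\chi)\e^2\leq K(\nu^2\ell+\cE^{1/2}+\ell^2\nu^{2/3}\mathcal T)\leq K\cE^{1/2}.
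\]
Since $1-\chi\geq1/K$ on the support of $Y$, the two nonlinear integrals are
$O(\cE^{1/2}+v^2\ell)$. Next, $\cL Y=(Q,Q)$ on $|x|\leq\ell$, and
$\cL Y=(O(\ell^{-2}),O(\ell^{-1}))$ on $\ell\leq|x|\leq2\ell$. Hence
$\langle\cL Y,\tilde e\rangle=b(\tilde e)+O(\mathcal T+\cE^{1/2})$. Finally,
\eqref{mom} and \eqref{nu} give
\[
b(\tilde e)=-\int(1-\chi)\big(\tfrac12\e^2+\e z\big)-yB+\beta y^2-\nu C
=O(\cE^{1/2}+\nu^{11/8}).
\]
Both $\nu^{11/8}$ and $v^2\ell$ are $O(\ell^{1/2}\nu^{3/2})$, so \eqref{ydot} holds.

We now differentiate $B_\pm$. We use the decomposition of $j_1$ in Step 3 and the bounds
\[
|\p_x^i(\chi_\pm Q')|\leq K\mu\lambda^{-i}\ \ (i\leq2),\qquad
|\fh_p|\leq K\lambda^{-1}\fe^{1/2},\qquad|\fh_{\te}|\leq K(\lambda^{-2}\fe^{1/2}+p^2).
\]
Together with \eqref{source}, they give
\[
|\dot B_\pm\mp\beta(v-\nu)|
\leq K\Big(\int\mu\lambda^{-3}\fe^{1/2}+\cE+\nu^{11/6}\ell^{-5}+|\dot\nu|\Big)
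\leq K\big(\nu^{1/60}\ell^{-3}\cE^{1/2}+|\dot\nu|\big),
\]
where we used \eqref{inner} and $\int\mu\lambda^{-5}\leq K\ell^{-6}$. In view of
\eqref{yB} and \eqref{ydot},
\begin{equation}\label{Om}
\dot\Omega_\pm=\dot yB_\pm+y(\dot B_\pm\mp\beta\dot y)=(v-\nu)B_\pm+o(\cE+|\dot\nu|).
\end{equation}
By \eqref{Jpm}, $\dot J_++\dot J_-=\mathcal I_++\mathcal I_-+\nu\dot C$.
Differentiating \eqref{nu} and using \eqref{flux} and \eqref{Om}, we obtain
\begin{equation}\label{nudot}
|\sigma|\dot\nu=\cD_+-\cD_-+o(\cE+\dot N^*).
\end{equation}

\medskip
\noindent{\bf Step 5: the wake.} For $\tau>0$ let
\[
X_\tau(t)=\int_0^t(\nu-\tau)_+\,dt',\qquad
\eta_\tau(t,x)=\zeta\big(-\tau^{3/4}(x+y+X_\tau)\big),\qquad
R=\frac16\int_0^\nu\eta_\tau\,d\tau .
\]
The function $R$ is a smoothed rarefaction wave, equal to $\nu/6$ on $\R_+$. We set
\[
\cJ=J_-+\Omega_--\int\big(R+\nu(\chi_-Z-\tfrac16)\big)(\e+z)-\nu\int\chi_-Q\e,
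\qquad S(t)=\int_0^t\nu^3 .
\]
In $L^2(\R_-)$, $R$ is within $K\nu^{5/8}$ of
$R_0=\frac16\int_0^\nu{\bf 1}_{(-X_\tau,0)}d\tau$. Since $X_\tau$ is nonincreasing in $\tau$,
\[
\|R_0\|^2=\frac1{18}\int_0^\nu\tau X_\tau\,d\tau\leq\frac S{108}.
\]
Thus $\cJ=\int_{\R_-}\big(\frac12\e^2-R_0(\e+z)\big)+o(\nu)$. This implies
$\cJ(0)=o(\delta)$, as well as
\begin{equation}\label{low}
\cJ\geq-\frac S{216}-o(\nu+S)\qquad\text{and}\qquad\cJ\geq-K\sqrt{\nu S}-o(\nu).
\end{equation}
By \eqref{Jpm} and \eqref{ydot},
\[
\dot\cJ=\mathcal I_-+\dot\Omega_-
-\frac16\int_0^\nu\!\!\int\p_x\eta_\tau\big(j_1+(v-\tau+{\sf r})(\e+z)\big)dx\,d\tau
+O\big(|\dot\nu|(\nu^{1/8}+\sqrt{\nu X_\nu})\big).
\]
For $\tau<\nu$, the function $\p_x\eta_\tau$ is a probability density supported in
$x\leq-\frac12\nu^{-3/4}$, and $\|\p_x^i\eta_\tau\|\leq K\nu^{3i/4-3/8}$ for $i\geq1$.
The term containing ${\sf r}$ is then $O(\nu^{15/8}|{\sf r}|)=o(\cE)$. By \eqref{N}
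and Lemma \ref{apriori},
\[
\int\p_x\eta_\tau\big(H\e+\cN-vQ-\tau(\e+z)\big)
=\int\p_x\eta_\tau\big((3+o(1))\e^2-\tau\e\big)+o(\nu^2)\geq-\frac{\tau^2}{12}-o(\nu^2).
\]
As in Step 1, $\ell\p_\ell\cJ=o(\nu)$. Since
$\frac16\int_0^\nu\frac{\tau^2}{12}d\tau=\frac{\nu^3}{216}$, we deduce from
\eqref{flux}, \eqref{Om} and \eqref{nudot} that
\begin{equation}\label{Jdot}
\dot\cJ\leq-\cD_--\frac{\nu^3}{216}+K|\dot\nu|\sqrt{\nu X_\nu}+o(\cE+\dot N^*).
\end{equation}

\medskip
\noindent{\bf Step 6: conclusion.} We shall fix $\Lambda$ large, then $h<1/2$ small,
then $\omega$ small. Assume that on $[0,T]$
\begin{equation}\label{boot}
N\geq(1-h)N^*,\qquad S\leq\Lambda N^*.
\end{equation}
Let $\nu^*(t)=\max_{[0,t]}\nu$ and $I_\pm(t)=\int_0^t\cD_\pm$. Integrating
\eqref{nudot} gives $I_+\leq2(I_-+N^*)$. Hence the error terms $o(\cE+\dot N^*)$
integrate to $o(I_-+N^*)$.

We have $X_\nu\leq(\nu^*-\nu)S/\nu^3$. So $\nu X_\nu\leq Kh\Lambda$, and $X_\nu=0$
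whenever $\nu=\nu^*$. The nonnegative function $\nu^*-\nu$ vanishes at $0$ and has
derivative $-\dot\nu\,{\bf 1}_{\nu<\nu^*}$ almost everywhere. Therefore, by \eqref{nudot},
\[
\int_0^t|\dot\nu|\,{\bf 1}_{\nu<\nu^*}\leq2\int_0^t(\dot\nu)_-\leq KI_-+o(N^*).
\]
If $h\Lambda$ is small enough, integration of \eqref{Jdot} now yields
\[
\cJ+\frac S{216}+\frac12I_-\leq o(N^*).
\]
The first bound in \eqref{low} gives $I_-=o(N^*)$. By \eqref{nudot}, it follows that
$N\geq(1-o(1))N^*$. The second bound in \eqref{low} gives $S\leq K_0N^*$, with $K_0$
independent of $h$ and $\Lambda$. With $\Lambda=2K_0$, both inequalities in
\eqref{boot} are thus improved, so they hold for all $t\geq0$. In particular $S$ is
bounded. This is absurd, since $\nu\geq\delta/K$. \qed

\section{Vanishing slope: proof of Theorem \ref{main} in Case C}

For $w\in H^1(\R)$, $b\in\R$ and $\Phi\in H^2(\R)$, set $v=6w(0)$ and
\[
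\Pi(\Phi)=6b\,\Phi'(0)+\int\Phi''w_x+12\frac{(w-w(0))(\Phi'-\Phi'(0))}{x^2}+\Phi'(3w^2-vw).
\]
By Hardy's inequality this is a continuous linear form on $H^2$. The limit problem is
\begin{equation}\label{lim}
\frac d{dt}\int\Phi w=\Pi(\Phi)\quad\text{for all }\Phi\in\mathcal C_c^\infty(\R),\qquad
\fp:=b+\tfrac12\|w\|^2\ \text{ is constant and }\leq0 .
\end{equation}
Away from $x=0$, the first equation says that $q=2x^{-2}+w$ solves
$q_t=\mathcal K(q):=q_{xxx}-6qq_x+vq_x$.

\begin{proposition}\label{rigid}
Let $\Sigma$ be a set of continuous solutions $(w,b)$ of \eqref{lim}, defined for all
$t\in\R$, with $w$ uniformly bounded in $L^\infty(\R,H^1)$. Assume that $\Sigma$ is
compact for locally uniform convergence and invariant under time translations.
Then every element of $\Sigma$ is zero.
\end{proposition}

The proof is given in the next section. Suppose that (H$_\omega$) occurs for a
sequence $\omega_n\to0$. For the $n$-th solution, let $k=k_n=(\sup_\R N)^{1/3}$, which
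tends to $0$. With $\hat\e$ as in \eqref{hat}, we define
\[
w_n(t,x)=k^{-2}\hat\e(t/k^3,x/k),\qquad v_n(t)=k^{-2}v(t/k^3),\qquad
b_n(t)=k^{-3}b(e(t/k^3)).
\]
By Lemma \ref{apriori}, \eqref{mom} and \eqref{hat}, these functions are bounded in
$H^1\times\R\times\R$, uniformly in time. Moreover
$|w_n(t,0)-v_n/6|\leq K\sqrt k$ and $\inf_tb_n\to-1$. Replacing $\hat\e$ by $\e$
changes $w_n$ by $o(1)$ in $L^2$.

\medskip
\noindent{\bf The equation.} Given $\Phi\in\mathcal C_c^\infty$, let
\[
\Phi_1=\frac{\Phi(kx)}k+\Phi'(0)\zeta_{k^{-3/2}}\int_0^x(6Z-1),\qquad
\Phi_2=\Phi'(0)\zeta_{k^{-3/2}}\int_0^x6Q,
\]
and $A=\int\Phi_1(\e+z)+\Phi_2\e$. Then $A(t/k^3)=\int\Phi w_n(t)+o(1)$. With
$Y=(\Phi_1',\Phi_2')$, \eqref{mod} gives
\[
\dot A=\langle\cL Y,e-v\bZ\rangle+\int Y_1\big(\cN-v(\e+z)\big)-vY_2\e .
\]
The difference $Y-(\Phi'(kx),0)$ is bounded in $L^1\cap H^1$. By \eqref{N} and
Lemma \ref{apriori}, the integral is therefore
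$k^3\int\Phi'(3w_n^2-v_nw_n)+o(k^3)$. On the other hand,
\[
Y=6\Phi'(0)\bZ+(\Phi'(kx)-\Phi'(0),0)+O_{\mathcal H}(k^{3/4}),
\]
while $\|e-v\bZ\|_*\leq Kk^{5/2}$. Since $\sigma=0$, the quantity
$k^{-3}\langle\cL Y,e-v\bZ\rangle$ equals
\[
6b_n\Phi'(0)+\int a\big(Q(\tfrac xk)\big)\Phi''\p_xw_n
+k^{-2}V(\tfrac xk)\big(w_n-\tfrac{v_n}6\big)(\Phi'-\Phi'(0))+o(1).
\]
The second term of the integrand is dominated by $K\min(|x|^{-1/2},x^{-2})$, and
$k^{-2}V(x/k)\to12x^{-2}$. Thus $k^{-3}\dot A$ is bounded. By Ascoli's theorem, any
sequence of time translates of $w_n$ has a locally uniformly convergent subsequence.
The first equation in \eqref{lim} holds in the limit as soon as $b_n$ converges too.

\medskip
\noindent{\bf The momentum.} Let $R\geq1$ and $\chi=1-\zeta_{R/k}$. On the support of
$\chi$ we have $|\theta|\leq Kk^2$, $\int\theta^2\leq Kk^3$ and
$\int\theta_x^2+z^2\leq Kk^5$. Hence, by \eqref{mod},
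\[
\Big|\frac d{dt}\int\chi\big(\tfrac12\theta^2+\theta z\big)\Big|
\leq K\int|\chi'|(\theta_x^2+z^2+|\theta|^3+|v|\theta^2)+|\chi''\theta\theta_x|
\leq\frac{Kk^6}R .
\]
The integral on the left is $\frac12\int\chi\e^2+O(k^3R^{-3/2})+o(k^3)$. In view of
\eqref{mom}, the function $b_n+\frac12\int\zeta_Rw_n^2$ is at most $o(1)$, and it
varies by at most $K(|t-t'|/R+R^{-3/2})+o(1)$ between times $t$ and $t'$. Let
$n\to\infty$ and then $R\to\infty$. We see that, after a further extraction, the
translates of $b_n$ converge locally uniformly, and that the second condition in
\eqref{lim} holds.

\medskip
Let $\Sigma$ be the set of all subsequential limits of $(w_n,b_n)(\cdot+t_n)$, for
arbitrary sequences $(t_n)$. It is invariant under time translations, and compact by
a diagonal argument. It contains an element with $b(0)=-1$. This contradicts
Proposition \ref{rigid}. \qed

\section{Rigidity for KdV with a moving pole: proof of Proposition \ref{rigid}}

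For an element of $\Sigma$, $\p_tw$ is bounded in $H^{-2}$. Hence $w$ is continuous
in time with values in $L^2\cap L^\infty$, and weakly continuous in $H^1$. It follows
that \eqref{lim} holds at every time and for every $\Phi\in H^2$. We denote by $L_\pm$
the operator $-\p_x^2+q$ on $\R_\pm$, with form domain $H_0^1(\R_\pm)$.

\subsection{Monotonicity of the ground state energy}

\begin{lemma}\label{mono}
There is an even nonzero $\cV\in\mathcal C_c^\infty(\{0<|x|<1\})$, with
$0\leq\cV\leq2$, such that the following holds on $\Sigma$. The function
$\lambda_+(t)=\inf{\rm Sp}(L_+-\cV)\leq0$ is nonincreasing, and strictly decreasing
where it is negative. The same is true of $\lambda_-(t)=\inf{\rm Sp}(L_--\cV)$ as a
function of $-t$.
\end{lemma}

\begin{proof}
Suppose $\lambda_+(t)<0$. Let $\varphi$ be the normalized ground state, and extend
$\Phi=\varphi^2$ by $0$. We have $\varphi\sim\beta x^2$ at $0$ with $\beta\neq0$, and
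$|\varphi|+|\varphi'|\leq K|\beta|$ on $(0,1)$, uniformly on $\Sigma$. Also $\Phi\in H^2$ and
\[
\Phi'''=4(q-\cV-\lambda_+)\Phi'+2(q-\cV)'\Phi,\qquad\int(q-\cV)\Phi'=0 .
\]
Take $\cV=\mu\cV_0$ with $\cV_0$ fixed, and write $q_0=2x^{-2}$. Since $q_0''=3q_0^2$,
\begin{align*}
\Pi(\Phi)&=\lim_{r\to0}\Big(\Phi'q_0'(r)+\int_r^\infty\Phi''q_x+\Phi'(3q^2-vq)\Big)\\
&=\lim_{r\to0}\big(\Phi'q_0'-\Phi''q+\Phi q^2\big)(r)+O(\mu\beta^2)=(-36+O(\mu))\beta^2 .
\end{align*}
This is negative for small $\mu$. As
$\lambda_+(t')\leq\lambda_+(t)+\int\Phi\,(w(t')-w(t))$, the upper right derivative of
the continuous function $\lambda_+$ is negative at $t$. The claim for $\lambda_+$
follows. That for $\lambda_-$ follows from the symmetry $(t,x)\mapsto(-t,-x)$.
\end{proof}

\subsection{The Miura transform}

Let $\kappa>0$, and let $w\in H^1$ be such that $L_\pm\geq-\kappa^2/2$. On each
half-line, let $\psi$ be the solution of $\psi''=(q+\kappa^2)\psi$ which decays at
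infinity and is equivalent to $1/|x|$ at $0$. It is positive, since $L_\pm+\kappa^2$
is coercive. Set $W=\psi'/\psi$, so that $W'+W^2=q+\kappa^2$. A superscript $0$ refers
to $w=0$:
\[
\psi^0={\rm e}^{-\kappa|x|}\Big(\kappa+\frac1{|x|}\Big),\qquad
W^0=-\kappa\sgn x-\frac1{x(1+\kappa|x|)} .
\]
We also set $g=W+1/x$, $\hat W=W+\kappa\sgn x$ and $h=W-W^0$.

\begin{lemma}\label{miura}
We have $h\in H^2(\R)$, $h(0)=0$ and $h'(0)=-w(0)$. For fixed $\kappa$ and $w$ in a
bounded subset of $H^1$, $h$ is bounded in $H^2$. On such a subset, $w\mapsto h$ is
continuous from $L^2$ to $H^1$ and from $H^1$ to $H^2$.
\end{lemma}

\begin{proof}
We argue on $\R_+$. By Hardy's inequality,
$\psi-\psi^0=-(L_++\kappa^2)^{-1}(w\psi^0)$ is bounded in $H_0^1$. So $\psi$ is
comparable to $1/x$ on a fixed interval $(0,x_0)$. Coercivity of the Dirichlet problem
on $(x,\infty)$ gives $\psi(x')\leq K\psi(x)$ for $x'\geq x\geq x_0$. The Wronskian formula
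\[
h=-\frac1{\psi\psi^0}\int_x^\infty w\psi\psi^0
\]
then yields $|h|\leq K\int_x^\infty{\rm e}^{-\kappa(x'-x)}|w(x')|dx'$ and
$|h|\leq Kx\|w\|_\infty$. Now
\[
h'-2h/x=\tilde w:=w-2g^0h-h^2 .
\]
Thus $h$, and then $\tilde w$, are bounded in $H^1(\R)$. Solving this equation gives
$h(x)/x=-\int_1^\infty\tilde w(rx)r^{-2}dr$. This function is bounded in $H^1(\R)$ and
equals $-w(0)$ at $0$, whence the first assertions. Continuity follows in the same
way from the Wronskian formula for two arbitrary potentials.
\end{proof}

We now introduce
\[
u=q-2W'=w-2g',\qquad j=-u_x-2(u-u(0))W,\qquad D=\|u\|^2+\tfrac{16}3\kappa^3-2\fp .
\]
By Lemma \ref{miura}, $u\in H^1(\R)$ and $2u(0)=v+4\kappa^2$. Moreover,
\begin{equation}\label{jinf}
j+\kappa(v+4\kappa^2)\sgn x\quad\text{is bounded in }L^2(\R).
\end{equation}
For $x\ne0$ we have $j=W''-2W^3+(6\kappa^2+v)W$ and
\begin{equation}\label{trace}
q^2-u^2=\big(\tfrac43W^3-4\kappa^2W\big)' .
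\end{equation}

\begin{lemma}\label{evol}
Let $(w,b)\in\Sigma$ satisfy $L_\pm\geq0$ at all times. Then, for
$\Gamma\in\mathcal C_c^\infty(\R)$,
\begin{align}
\frac d{dt}\int\Gamma h&=-\int\Gamma'j+D\,\Gamma(0),\label{eh}\\
\frac d{dt}\int\Gamma u&=\int\Gamma''u_x+\Gamma'(3u^2-vu)\,dx-D\,\Gamma'(0).\label{eu}
\end{align}
\end{lemma}

\begin{proof}
Let subscripts $1,2$ refer to two times. Subtracting the Riccati equations gives
$\int\Gamma(h_2-h_1)=\int\Phi(w_2-w_1)$, where
$\Phi=-\psi_1\psi_2\int_0^x\Gamma/(\psi_1\psi_2)$. Since
$x^2\psi_1\psi_2=\exp\int_0^x(g_1+g_2)$, Lemma \ref{miura} shows that $\Phi$ tends in
$H^2$ to $\Phi_\Gamma=-\psi^2\int_0^x\Gamma\psi^{-2}$ as the two times merge. The
left-hand sides of \eqref{eh} and \eqref{eu} are therefore $\Pi(\Phi_\Gamma)$ and
$\Pi(\Gamma)+2\Pi(\Phi_{\Gamma'})$.

It remains to check two identities at a fixed time. Their terms are continuous in
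$(w,b)\in H^1\times\R$, so we may assume that $w\in\mathcal C_c^\infty$ is constant near
$0$. Then $\mathcal K(q)$ vanishes near $0$, and
\[
\Pi(\Phi)=6(b-b_0)\Phi'(0)+\int\Phi\,\mathcal K(q),\qquad b_0=2\int\frac{w-w(0)}{x^2}.
\]
On each side of $0$, the function $g$ is now analytic, and the Riccati equation gives
$g=g'(0)x+c_\pm x^2-g'(0)^2x^3+\cdots$. Denoting by $[\,\cdot\,]$ the jump at $0$, we obtain
\[
[j]=[u_x]=-4(c_+-c_-),\qquad[u_{xx}]=0 .
\]
Integrating \eqref{trace} over $|x|>r$ and keeping the constant terms as $r\to0$, we find
$\|w\|^2+2b_0-\|u\|^2=\frac{16}3\kappa^3+[j]$. In other words,
\[
2(b-b_0)=-D-[j].
\]
On $x\neq0$, Miura's identities read $\mathcal K(q)=(\p_x+2W)j_x$ and
$\mathcal K(u)=(-\p_x+2W)j_x$. The first one shows that $j_x=O(x^2)$. Since
$-\Phi_\Gamma'+2W\Phi_\Gamma=\Gamma$ and $\Phi_\Gamma'(0)=-\Gamma(0)/3$,
\[
\Pi(\Phi_\Gamma)=(D+[j])\Gamma(0)+\int_{x\ne0}\Gamma j_x=D\,\Gamma(0)-\int\Gamma'j .
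\]
This is \eqref{eh}. Using it for $\Gamma'$, and $\mathcal K(q)-2j_{xx}=\mathcal K(u)$, we get
\[
\Pi(\Gamma)+2\Pi(\Phi_{\Gamma'})=\int_{x\ne0}\Gamma\,\mathcal K(u)-(D+[u_x])\Gamma'(0).
\]
Integration by parts gives \eqref{eu}.
\end{proof}

\begin{lemma}\label{cons}
Under the assumptions of Lemma \ref{evol}, the quantity
\[
\mathcal Q_\kappa=\frac1{2\kappa}\int\big(h^2+2\hat W^0h\big)-\log\frac D{8\kappa^3}
\]
does not depend on time.
\end{lemma}

\begin{proof}
Let $\varrho$ be an even mollifier, $\varrho_r=r^{-1}\varrho(\cdot/r)$, and
$\xi_r=\int\varrho_ru_x=O(r^{-1/2})$. By \eqref{eu},
\[
\frac d{dt}\int u\,(\varrho_r*u)=-2D\xi_r+o(1)\qquad\text{as }r\to0,
\]
uniformly in time. The integral on the left is $\|u\|^2+O(r)$, and
$D\geq\frac{16}3\kappa^3$. It follows that
\begin{equation}\label{logD}
\log D(t_2)-\log D(t_1)=-2\lim_{r\to0}\int_{t_1}^{t_2}\xi_r\,dt .
\end{equation}
Let $\Gamma$ be the smooth odd function such that $(x^2\Gamma')'=-2x^2\varrho'$. We have
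$\Gamma'=O(x^{-2})$ and $\Gamma(+\infty)=1$. With $\Gamma_r=\Gamma(\cdot/r)$, an
integration by parts gives
\[
\int\Gamma_r'j=2\xi_r-2\int\Gamma_r'(u-u(0))g=2\xi_r+o(1).
\]
We use $\zeta_R\Gamma_r$ as a test function in \eqref{eh} and let $r\to0$. By
\eqref{jinf} and \eqref{logD}, the function $\int\zeta_R\sgn(x)h-\log D$ varies by
$O(R^{-1/2})$ between $t_1$ and $t_2$. By \eqref{eu}, so does $\int\zeta_R(u-u^0)$.
Finally,
\[
2\kappa\sgn(x)h+u-u^0=h^2+2\hat W^0h-h',
\]
and we conclude by letting $R\to\infty$.
\end{proof}

\subsection{The limit $\kappa\to0$}

We start with an observation. The function $1/\psi$ solves
$\varphi''=(u+\kappa^2)\varphi$ on each half-line, with $\varphi(0)=0$ and
$\varphi'(0^\pm)=\pm1$. Also $q=2W^2-2\kappa^2-u$. Therefore
\begin{equation}\label{small}
\kappa_n\to0\ \text{ and }\ \|u_n\|\to0\quad\Longrightarrow\quad
w_n\to0\ \text{ in }L^2_{\rm loc}(\R\setminus\{0\}).
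\end{equation}

\begin{lemma}\label{static}
Let $w\in H^1$ and $\fp=0$. If $L_\pm\geq\cV$ and $\mathcal Q_\kappa=0$ for every
$\kappa>0$, then $w=0$.
\end{lemma}

\begin{proof}
Let subscripts $1,2$ refer to two parameters $\kappa_1<\kappa_2$, and set
$\Delta=\kappa_2-\kappa_1$, $S=\kappa_1+\kappa_2$. On $\R_+$,
\[
\cW:=\psi_1'\psi_2-\psi_1\psi_2'=\Delta S\int_x^\infty\psi_1\psi_2,\qquad
d:=W_1-W_2=\frac{\cW}{\psi_1\psi_2}>0 .
\]
In particular $\psi_1/\psi_2$ increases in $x$, starting from the value $1$.

We first check that $D$ stays bounded as $\kappa\to0$. Let $\varphi\sim x^2$ be the
regular solution of $\varphi''=(q+\kappa^2)\varphi$, so that
$\varphi'\psi-\varphi\psi'=3$. We test the inequality $L_++\kappa^2\geq\cV$ on the
function equal to $\varphi$ on $(0,1)$ and to $\varphi(1)\psi/\psi(1)$ beyond. This gives
\[
3\varphi(1)/\psi(1)\geq\int_0^1\cV\varphi^2\geq1/K .
\]
Hence $\psi(1)$ increases to a finite limit as $\kappa\to0$, and $\psi'(1)$ converges as
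well. Taking $\kappa_2=1$ above, we see that $\psi_1/\psi_2$ and $d/x$ are uniformly
bounded on $(0,1)$. So are then $g/x$, $g'$ and $u$. On $(1,\infty)$, \eqref{trace}
bounds $\int u^2$. The same holds on $\R_-$, so $D$ is bounded.

Next, let
\[
M(\kappa)=\lim_{r\to0}\Big(\int_{|x|>r}\hat W^2-\frac2r-4\kappa\log r\Big).
\]
For $w=0$ this equals $4\kappa\log\kappa+2\kappa$. The assumption $\mathcal Q_\kappa=0$
thus means that
\begin{equation}\label{M}
M(\kappa)=2\kappa\Big(1+\log\frac D{8\kappa}\Big).
\end{equation}
On $\R_+$ we have $d'+(W_1+W_2)d=-\Delta S$, which gives
\[
\hat W_2^2-\hat W_1^2=-(\Delta\log d-d)'-S\frac{(\Delta-d)^2}d .
\]
The last term, with its sign, is at most $0$ on $(1,\infty)$ and at most
$\Delta\cW'/\cW+2\Delta S$ on $(0,1)$. Moreover $d(+\infty)=\Delta$, while
$d\sim\Delta Sx$ and $\cW\sim\Delta S/x$ at $0$. Integrating, and arguing likewise on
$\R_-$, we obtain
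\[
M(\kappa_2)-M(\kappa_1)\leq\Delta\Big(\log\frac{|\cW(1)\cW(-1)|}{\Delta^2}+2+4S\Big).
\]
Let $\kappa_1\to0$ with $\kappa_2=\kappa$ fixed. By \eqref{M},
$\limsup M(\kappa_1)\leq0$, and hence
\[
D(\kappa)^2\leq64\,{\rm e}^{4\kappa}\lim_{\kappa_1\to0}|\cW(1)\cW(-1)| .
\]
The right-hand side tends to $0$ with $\kappa$, since $(\psi,\psi')(\pm1)$ converges.
Thus $\|u\|\to0$, and $w=0$ by \eqref{small}.
\end{proof}

\subsection{End of the proof}

\noindent{\bf Step 1: minimal sets.} Let $\Sigma_0\subset\Sigma$ be a minimal nonempty
compact invariant set. Each of its elements is recurrent in both time directions.
Suppose that $\lambda_+(0)<0$ for one of them, and choose $t_n\to-\infty$ such that
$w(t_n)\to w(0)$ locally uniformly. Then $\limsup\lambda_+(t_n)\leq\lambda_+(0)$,
whereas Lemma \ref{mono} gives $\lambda_+(t_n)\geq\lambda_+(-1)>\lambda_+(0)$. Hence
$\lambda_+\equiv0$ on $\Sigma_0$, and likewise $\lambda_-\equiv0$.

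We may therefore use \eqref{eh} on $\Sigma_0$. With \eqref{jinf}, it gives, for fixed $\kappa$,
\[
\frac d{dt}\int\zeta_Rh=D-2\kappa(v+4\kappa^2)+O(R^{-1/2}).
\]
We average in time and then let $R\to\infty$. This shows that $\inf_tD\leq K\kappa$ for
$\kappa\leq1$, with $K$ independent of $\kappa$. As $\fp\leq0$, it follows that $\fp=0$
on $\Sigma_0$ and that $\inf_t\|u\|^2\leq K\kappa$. By \eqref{small} and compactness,
$\Sigma_0$ contains an element with $w(0,\cdot)=0$. For this element, $b(0)=\fp=0$.

\medskip
\noindent{\bf Step 2: arbitrary elements.} Let $(w,b)\in\Sigma$. Each of its limit sets
as $t\to\pm\infty$ contains a minimal set. By Step 1, there are times
$t_n^\pm\to\pm\infty$ with $b(t_n^\pm)\to0$. Since $b=\fp-\frac12\|w\|^2$ and $\fp\leq0$,
we infer that $\fp=0$ and that $w(t_n^\pm)\to0$ in $L^2$, hence in $L^\infty$.

Because $\cV\leq2x^{-2}$, we have $\lambda_\pm\geq-\|w\|_\infty$. Lemma \ref{mono} then
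forces $\lambda_\pm\equiv0$, that is $L_\pm\geq\cV$ at all times. By Lemma \ref{cons},
$\mathcal Q_\kappa$ is constant for each $\kappa>0$. Along $t_n^+$, Lemma \ref{miura}
gives $h\to0$ in $H^1$ and $D\to\|u^0\|^2+\frac{16}3\kappa^3=8\kappa^3$. Therefore
$\mathcal Q_\kappa\equiv0$. Lemma \ref{static} now yields $w\equiv0$, and so $b\equiv0$.
This proves Proposition \ref{rigid} and completes the proof of Theorem \ref{main}. \qed

\end{document}
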